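\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Einf}{E_{\infty}}
\newcommand{\Rb}{\bar{R}}

\begin{document}

\title{Duality forces a nonzero product of essential classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Green's theorem that the last survivor in the
mod~$2$ cohomology of a Sylow $2$-subgroup of $\SU_3(4)$ is a product of two
essential classes, in degrees $4$ and $10$ and again in degrees $6$ and $8$.
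Only the factors of degrees $4$ and $6$ are written down. Benson--Carlson
duality supplies the other two and shows that the products are nonzero, so the
cohomology ring does not have to be calculated.
\end{abstract}

\section{Introduction}
A class in the mod~$p$ cohomology of a finite $p$-group $G$ is \emph{essential}
when no proper subgroup detects it. Such classes make up an ideal $\Ess(G)$.
Mui~\cite{Mui} and Marx~\cite{Marx} conjectured that $\Ess(G)^2=0$ unless $G$
is elementary abelian, and under the same hypothesis Minh~\cite{Minh} proved
that essential classes have vanishing $p$th power. Green~\cite{Green} then
found a counterexample to the conjecture. Our purpose is to give a simpler
proof of his result.

\begin{theorem}[Green]
\label{theorem:main}
For $G$ a Sylow $2$-subgroup of $\SU_3(4)$, the ideal $\Ess(G)^2$ is nonzero.
In fact the Benson--Carlson last survivor $\xi\in H^{14}(G,\F_2)$ is the
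product of essential classes in $H^4(G,\F_2)$ and $H^{10}(G,\F_2)$, and it is
also the product of essential classes in $H^6(G,\F_2)$ and $H^8(G,\F_2)$.
\end{theorem}

\noindent
The two factorizations are Propositions~\ref{prop:4} and~\ref{prop:6}.

Green's proof builds on a spectral sequence calculation of Clark~\cite{Clark}.
He corrects it and obtains a basis for the entire $\Einf$-page, which has rank
$148$ over a polynomial subring. He then checks that certain classes in each of
the degrees $4$, $6$, $8$ and $10$ are essential, and multiplies them. As a
corollary he finds that essential classes need not be sums of transfers from
proper subgroups, which settles a question arising from~\cite{Minh}.

We argue in the opposite direction. By the Gysin sequence, the transfers from a
maximal subgroup are the classes killed by the corresponding element of
$H^1(G,\F_2)$. Duality exchanges the classes killed by this element with the
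classes divisible by it. So a class of low degree which is not a sum of
transfers has nonzero product with some essential class
(Lemma~\ref{lemma:dual}). It remains to find such classes in degrees $4$
and~$6$ which are themselves essential. For this we study multiplication by a
single degree one class, and one regular sequence of four polynomials does most
of the work. We never determine the $\Einf$-page, and we evaluate the
differential $d_5$ in just two bidegrees.

The coordinates, the automorphisms and the transgression formulae in
Section~\ref{section:clark} are due to Clark, and we derive them again. The two
low degree classes are linear combinations of classes in~\cite{Green}. Duality
was used to produce an essential class of top degree by Adem and
Karagueuzian~\cite{AK} and by Kuhn~\cite{Kuhn}, and Lemma~\ref{lemma:dual}
extends Kuhn's divisibility argument to lower degrees. Its last step uses the
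coaction of the centre, an idea of Broto and Henn~\cite{BH} which was applied
to essential classes in~\cite{GreenCM} and~\cite{Kuhn}. Besides standard
properties of the spectral sequence, we rely only on the general theorems of
Quillen, Duflot and Benson--Carlson recalled in \S\ref{subsection:duality}.

\section{Clark's spectral sequence}
\label{section:clark}
Put $k=\F_{16}$ and $H^n=H^n(G,k)$. We realize $G$ as the group of matrices
\[
[\alpha,\beta]=
\left(\begin{smallmatrix}1&\alpha&\beta\\0&1&\alpha^4\\0&0&1
\end{smallmatrix}\right),
\qquad \alpha,\beta\in k,\quad \beta+\beta^4=\alpha^5 .
\]
Its centre is $Z=\{[0,\beta]\mid\beta\in\F_4\}$, and $G/Z\cong(k,+)$. Since
$[\alpha,\beta]^2=[0,\alpha^5]$, the group $Z$ is the Frattini subgroup and
contains every involution. We have
\[
H^*(G/Z,k)=k[a,b,c,d],\qquad H^*(Z,k)=k[u,v],
\]
where $a,b,c,d$ are the homomorphisms
$\alpha\mapsto\alpha,\alpha^2,\alpha^4,\alpha^8$ and $u,v$ are the homomorphisms
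$\beta\mapsto\beta,\beta^2$. The maximal subgroups of $G$ are the kernels of the
fifteen nonzero elements of $H^1(G,\F_2)$, namely
\[
x_\lambda=\lambda a+\lambda^2b+\lambda^4c+\lambda^8d\qquad(\lambda\in k^*).
\]
So a class which is divisible by every $x_\lambda$ is essential. We write
$x=x_1=a+b+c+d$.

The group $W=k^*$ acts on $G$ by the automorphisms
$[\alpha,\beta]\mapsto[\lambda\alpha,\lambda^5\beta]$. Say that a class has
weight $w\in\mathbb{Z}/15$ if each $\lambda\in W$ multiplies it by $\lambda^w$.
Then $a,b,c,d,u,v$ have weights $1,2,4,8,5,10$. As $\lambda$ carries $x$ to
$x_\lambda$, we see that
\begin{equation}
\label{eqn:eigen}
\text{a $W$-eigenvector divisible by $x$ is divisible by every $x_\lambda$.}
\end{equation}

Consider the $W$-equivariant Lyndon--Hochschild--Serre spectral sequence with
$E_2=k[a,b,c,d]\otimes k[u,v]$, and write $F^sH^n$ for its filtration of $H^n$.
This filtration is defined over $\F_2$, and the bottom row of $\Einf$ is the
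subring of inflated classes. The differential $d_2$ is given by the squaring
map $\alpha\mapsto\alpha^5$ of the extension, so $d_2u=ac$ and $d_2v=bd$.

Extend the Steenrod squares to $k$-coefficients by the rule
$\Sq^i(\lambda y)=\lambda^2\Sq^iy$. Then $\Sq^0$ is the cyclic permutation
$a\mapsto b\mapsto c\mapsto d\mapsto a$, and $\Sq^ny=y^2$ for $y$ of degree $n$.
As squares commute with transgression, all $u^{2^i}$ and $v^{2^i}$ are
transgressive. Putting $U=u^2$ and $V=v^2$, the Cartan formula gives
\begin{equation}
\label{eqn:diffs}
\begin{aligned}
d_3U&=f:=a^2d+bc^2, &\qquad d_5U^2&=a^5+c^5,\\
d_3V&=g:=ab^2+cd^2, &\qquad d_5V^2&=b^5+d^5 .
\end{aligned}
\end{equation}

\begin{notation}
Let $R=k[a,b,c,d]/(ac,bd)$ and $\Rb=R/(f,g)$, with homogeneous parts $R_n$ and
$\Rb_n$. Let $h=f+g=ab^2+bc^2+cd^2+da^2$.
\end{notation}

\subsection{The $E_4$-page}
The forms $ac,bd,h,x$ have no common zero other than the origin, even over the
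algebraic closure of $k$. Indeed, by cyclic symmetry we may assume that a zero
of $ac$ and $bd$ has $c=d=0$, and then $h=ab^2$ and $x=a+b$. Hence these four
forms are a regular sequence in any order. In particular $E_3=R[U,V]$, both $h$
and $x$ are non-zerodivisors on $R$, and $x$ is a non-zerodivisor on $R/hR$.

\begin{lemma}
\label{lemma:E4}
We have $E_4=(\Rb\oplus N)\otimes k[U^2,V^2]$, where $\Rb=E_4^{*,0}$ and
$N=E_4^{*,2}$. Moreover $E_4^{0,2}=0$, and multiplication by $x$ is injective
on $N$, on $\Rb_0$ and on $\Rb_2$.
\end{lemma}

\begin{proof}
The complex $(E_3,d_3)$ is the tensor product of $k[U^2,V^2]$ with the Koszul
complex
\[
R\,UV\longrightarrow RU\oplus RV\longrightarrow R .
\]
The first map sends $tUV$ to $t(gU+fV)$. It is injective because $f+g$ is a
non-zerodivisor, and this gives the form of $E_4$. Also $E_4^{0,2}=0$, since
$f$ and $g$ are linearly independent.

The rule $rU+r'V\mapsto r+r'$ defines an $R$-linear map $N\to R/hR$. If
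$rf+r'g=0$ and $r+r'=th$, then
\[
0=(r+r')f+r'h=h(tf+r').
\]
So $r'=tf$ and $r=tg$, and $rU+r'V$ is a boundary. Thus $N$ embeds in $R/hR$,
on which multiplication by $x$ is injective.

The claim for $\Rb_0$ is clear. Suppose that $r\in R_2$ and
$xr=\gamma f+\delta g$ with $\gamma,\delta\in k$. Evaluating at $(0,1,1,0)$ and
$(1,1,0,0)$, which are zeros of $ac$, $bd$ and $x$, gives $\gamma=\delta=0$.
So $r=0$.
\end{proof}

\noindent
The odd rows of $E_4$ vanish, so $d_4=0$. Every later differential lands in the
columns $s\ge5$, and the only one which could reach bidegree $(5,2)$ starts at
$E_4^{0,6}=0$. Therefore
\begin{equation}
\label{eqn:embed}
\Einf^{s,t}\subseteq E_4^{s,t}\qquad
\text{if $s\le4$ or $(s,t)=(5,2)$.}
\end{equation}

\subsection{The bottom row}
The ring $R$ has a basis consisting of the monomials divisible by neither $ac$
nor $bd$. In $R$, the products of $f$ and $g$ with the four variables are
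$a^2b^2$, $ab^3$ and their cyclic permutations. So for $n\ge4$ a basis of
$\Rb_n$ is
\begin{equation}
\label{eqn:basis}
a^n,\ b^n,\ c^n,\ d^n,\qquad a^{n-1}b,\ b^{n-1}c,\ c^{n-1}d,\ d^{n-1}a,
\end{equation}
and all other monomials of degree $n$ are zero in $\Rb$. By
Eqn.~\eqref{eqn:diffs},
\[
\Einf^{4,0}=\Rb_4,\qquad
\Einf^{5,0}=\Rb_5/\langle a^5+c^5,\ b^5+d^5\rangle .
\]
Further, $d_5(aU^2)=a^6$ and $d_5(bU^2)=a^5b$, and the other six basis elements
of $\Rb_6$ are hit in the same way. As $\Rb$ is generated in degree one and the
odd rows vanish, we obtain
\begin{equation}
\label{eqn:vanish}
E_6^{n,0}=0\quad\text{for $n\ge6$},\qquad\text{and}\qquad F^5H^6=0 .
\end{equation}

\subsection{Duality}
\label{subsection:duality}
By Eqn.~\eqref{eqn:vanish} the transgressive classes $u^8,v^8$ survive, so they
are the restrictions of classes $\zeta_u,\zeta_v\in H^8$. Quillen's
theorem~\cite{Quillen} says that the elementary abelian subgroups detect
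cohomology up to nilpotent elements. Since they all lie in $Z$, the classes
$\zeta_u,\zeta_v$ form a homogeneous system of parameters. Duflot's
theorem~\cite{Duflot} says that the depth is at least the rank of the centre,
so $H^*$ is Cohen--Macaulay.

Benson and Carlson \cite[Theorem~1.1]{BC} proved that if the cohomology ring of
a finite group is Cohen--Macaulay, then its quotient by a homogeneous system of
parameters of degrees $n_i\ge2$ satisfies Poincar\'e duality in formal
dimension $\sum(n_i-1)$. Thus for
\[
Q=H^*/(\zeta_u,\zeta_v)
\]
the space $Q^{14}$ is one-dimensional, and the products
$Q^n\times Q^{14-n}\to Q^{14}$ are perfect pairings. Note that $Q^n=H^n$ for
$n\le7$.

\section{Essential classes}
\label{section:essential}

\begin{notation}
Let $K^n\subseteq H^n$ be the sum, over all $\lambda\in k^*$, of the kernels of
the multiplication maps $x_\lambda\colon H^n\to H^{n+1}$.
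\end{notation}

\begin{lemma}
\label{lemma:dual}
Let $n=4$ or $6$, and let $y\in H^n\setminus K^n$. Then there is an essential
class $z\in H^{14-n}$ with $yz\ne0$.
\end{lemma}

\begin{proof}
By duality, an element of $Q^n$ is orthogonal to $x_\lambda Q^{13-n}$ exactly
when $x_\lambda$ kills it in $Q^{n+1}$. Since $n+1\le7$, it follows that $K^n$
is the orthogonal complement of $\bigcap_\lambda x_\lambda Q^{13-n}$. So there
is a class $z'\in H^{14-n}$ such that $yz'$ is nonzero in $Q$, and
\[
z'\equiv x_\lambda w_\lambda \pmod{(\zeta_u,\zeta_v)}
\]
for each $\lambda$ and suitable $w_\lambda\in H^{13-n}$.

We turn these congruences into equations. Multiplication is a homomorphism
$\mu\colon Z\times G\to G$. For $w\in H^m$, let $w_u,w_v\in H^{m-8}$ be the
coefficients of $u^8$ and $v^8$ in $\mu^*w\in k[u,v]\otimes H^*$, and define
\[
\pi(w)=w+\zeta_uw_u+\zeta_vw_v .
\]
Then $\pi(\zeta_u)=\pi(\zeta_v)=0$. An inflated class $r$ has
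$\mu^*r=1\otimes r$, so $\pi(rw)=r\pi(w)$. All classes of degree at most two
are inflated, because $E_4^{0,2}$ and the odd rows of $E_4$ vanish. Hence $\pi$
kills the ideal $(\zeta_u,\zeta_v)$ in degrees at most ten. Therefore
$z=\pi(z')$ equals $x_\lambda\pi(w_\lambda)$ for every $\lambda$, and is
essential. It has the same image in $Q$ as $z'$, so $yz\ne0$.
\end{proof}

\begin{lemma}
\label{lemma:kernel}
We have $K^6=0$, and $K^4$ is contained in the subspace $\Rb_4$ of $H^4$.
\end{lemma}

\begin{proof}
By Eqn.~\eqref{eqn:vanish}, the only terms $\Einf^{s,t}$ of total degree $4$ or
$6$ which can be nonzero are $\Einf^{4,0}=\Rb_4$ and those with
\[
(s,t)=(0,4),\ (2,2),\ (0,6),\ (2,4),\ (4,2).
\]
In these five cases $x\colon E_4^{s,t}\to E_4^{s+1,t}$ is injective by
Lemma~\ref{lemma:E4}, and so $x\colon\Einf^{s,t}\to\Einf^{s+1,t}$ is injective
by Eqn.~\eqref{eqn:embed}. Considering leading terms, we see that the kernel of
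$x$ is zero on $H^6$ and lies in $\Rb_4$ on $H^4$. The action of $W$ gives the
same for every $x_\lambda$.
\end{proof}

\begin{lemma}
\label{lemma:theta}
The class $\theta=a^3b\in F^4H^4$ is essential and does not lie in $K^4$.
\end{lemma}

\begin{proof}
In $\Rb$ we have $x\cdot a^2b=a^3b+a^2b^2=\theta$, so $\theta$ is essential by
\eqref{eqn:eigen}.

Use the bases \eqref{eqn:basis} to define two linear forms. On $\Rb_4$, let
$\ell$ be the sum of the coefficients of $a^3b$ and $c^3d$. On $\Rb_5$, let
$\ell'$ be the sum of the coefficients of $a^5$, $a^4b$, $c^5$ and $c^4d$. As
$\ell'$ vanishes on $a^5+c^5$ and $b^5+d^5$, it is well defined on
$\Einf^{5,0}\subseteq H^5$. The equations
\[
x\cdot a^4=a^5+a^4b,\qquad x\cdot a^3b=a^4b
\]
and their cyclic permutations show that $\ell'(xy)=\ell(y)$ for all
$y\in\Rb_4$. By Lemma~\ref{lemma:kernel}, the kernel of $x$ on $H^4$ therefore
lies in $\ker\ell$. Now $\ker\ell$ is $W$-stable, because $a^3b$ and $c^3d$ both
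have weight~$5$. So $K^4\subseteq\ker\ell$, whereas $\ell(\theta)=1$.
\end{proof}

\begin{lemma}
\label{lemma:phi}
There is a nonzero essential class $\phi\in F^4H^6$.
\end{lemma}

\begin{proof}
Since $abf=bcg=0$ in $R$, the element $e=(a^2b+ab^2)U+b^2cV$ of $E_3^{3,2}$ is
a cycle. All later differentials vanish on its row, so it represents a class
$\tilde e\in F^3H^5$. Put $\phi=x\tilde e$. This lies in $F^4H^6$, which equals
$\Einf^{4,2}$ by Eqn.~\eqref{eqn:vanish}. In $E_3$ we have
\[
xe=(a^3b+ab^3)U+(b^3c+b^2c^2)V=a^3bU+b^3cV+d_3(bUV),
\]
so $\phi$ is represented by $a^3bU+b^3cV$. Both terms have weight zero, and
therefore $\phi$ is essential by \eqref{eqn:eigen}. Finally, the coefficient of
$U$ in a $d_3$-boundary of this bidegree lies in
$gR_1=\langle a^2b^2,ab^3,c^2d^2,cd^3\rangle$, which does not contain $a^3b$.
So $\phi\ne0$ by Eqn.~\eqref{eqn:embed}.
\end{proof}

\noindent
In Appendix~\ref{section:survivor} we check that $F^5H^{14}(G,\F_2)$ has at
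most one nonzero element, and that this element is the last survivor $\xi$.

\begin{proposition}
\label{prop:4}
There are essential classes in $H^4(G,\F_2)$ and $H^{10}(G,\F_2)$ with
product~$\xi$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lemma:dual} and~\ref{lemma:theta} give an essential class
$\eta\in H^{10}$ with $\theta\eta\ne0$. It restricts to zero on $Z$, so
$\eta\in F^1H^{10}$. Choose an $\F_2$-basis $(\omega_i)$ of $k$, and write
$\theta=\sum\omega_i\theta_i$ and $\eta=\sum\omega_j\eta_j$ with
$\theta_i,\eta_j\in H^*(G,\F_2)$. The restriction maps and the filtration are
defined over $\F_2$, so the $\theta_i$ and $\eta_j$ are essential, with
$\theta_i\in F^4$ and $\eta_j\in F^1$. Some product $\theta_i\eta_j$ is nonzero.
It lies in $F^5H^{14}(G,\F_2)$ and hence equals $\xi$.
\end{proof}

\begin{proposition}
\label{prop:6}
There are essential classes in $H^6(G,\F_2)$ and $H^8(G,\F_2)$ with
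product~$\xi$.
\end{proposition}

\begin{proof}
The essential class $\phi\in F^4H^6$ of Lemma~\ref{lemma:phi} lies outside
$K^6=0$. So Lemma~\ref{lemma:dual} gives an essential class $\psi\in H^8$ with
$\phi\psi\ne0$. Now pass to $\F_2$-components as in the previous proof.
\end{proof}

\appendix

\section{The last survivor}
\label{section:survivor}
The last survivor of \cite[\S7]{BC} is a class of degree $14$ whose image spans
$Q^{14}$. To obtain equations in $H^{14}(G,\F_2)$, rather than only in $Q$, we
need to single out a representative. The following lemma uses only
Section~\ref{section:clark}.

\begin{lemma}
\label{lemma:top}
The map $F^5H^{14}\to Q^{14}$ is injective. Hence $F^5H^{14}(G,\F_2)$ has at
most one nonzero element, and the image of such an element spans $Q^{14}$.
\end{lemma}

\begin{proof}
Let $y,y'\in H^6$, not both zero. We must show that $\zeta_uy+\zeta_vy'$ is not
in $F^5H^{14}$. Take $s$ maximal with $y,y'\in F^sH^6$, so that $s\le4$ by
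Eqn.~\eqref{eqn:vanish}. By Eqn.~\eqref{eqn:embed}, their images
$\bar y,\bar y'$ in $\Einf^{s,6-s}$ may be viewed in $E_4$, as may the image
$U^4\bar y+V^4\bar y'$ of $\zeta_uy+\zeta_vy'$ in $\Einf^{s,14-s}$. Now $E_4$ is
free over $k[U^2,V^2]$ by Lemma~\ref{lemma:E4}, and $\bar y,\bar y'$ have degree
at most one in $U^2,V^2$. As they are not both zero,
$U^4\bar y+V^4\bar y'\ne0$. So $\zeta_uy+\zeta_vy'\notin F^{s+1}H^{14}$.
\end{proof}

\begin{notation}
The proof of Proposition~\ref{prop:4} produces a nonzero element of
$F^5H^{14}(G,\F_2)$. By the lemma it is unique and represents the last
survivor, and we denote it by $\xi$. The representative chosen in~\cite{Green}
is by definition a nonzero element of $F^8H^{14}(G,\F_2)$, so it is this same
class.
\end{notation}

\end{document}
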